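\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bxi}{{\bm{\xi}}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\bdelta}{\bm{\delta}}
\newcommand{\btheta}{\bm{\theta}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Bes}{\mathrm{I}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\Pf}{\noindent{\it Proof:} }
\newcommand{\Qed}{\hfill{\bf Q.E.D.}\medskip}

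\begin{document}

\title{\LARGE When Is Phase-Shift Keying Exactly Optimal for Peak-Limited Rayleigh Fading Channels?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when phase-shift keying (PSK) with independent uniform phases attains the exact capacity of a peak-limited Rayleigh fading channel without channel state information. The fading spectral density is arbitrary, and the answer depends on its mean square $\lambda\in[1,\infty]$. If $\lambda>2$, PSK achieves capacity on a whole interval $(0,\rho_0]$ of signal-to-noise ratios (SNR). If $\lambda\le 2$, it achieves capacity at no SNR. We locate the transition between optimality and suboptimality both at low SNR and in the limit of slow fading. For $2<\lambda<\infty$ we also find the capacity through fourth order in the SNR. Gauss-Markov and Clarke's fading serve as case studies.
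\end{abstract}

\section{Introduction}
\label{sec:intro}

On a fading channel without channel state information (CSI), a peak-limited transmitter faces a tradeoff. Staying at full power lets the receiver track the fading, whereas varying the amplitude conveys additional information. Phase-shift keying (PSK) always stays at full power, and one would like to know what this costs.

Let $\rho$ be the peak signal-to-noise ratio (SNR), let $S(e^{j\Omega})$ be the spectral density of the unit-variance fading process, and put $\lambda=(1/2\pi)\int_{-\pi}^{\pi}S^2(e^{j\Omega})\,d\Omega$. For $\lambda<\infty$, Zhang and Laneman \cite{ZL} showed that PSK achieves $(\lambda-1)\rho^2/2+o(\rho^2)$ nats per symbol, which is within $\rho^2/2+o(\rho^2)$ of the capacity $C(\rho)$. Lapidoth and Wang \cite{LW} and Sethuraman, Wang, Hajek and Lapidoth \cite{SWHL} then proved that $C(\rho)/\rho^2$ tends to $\lambda^2/8$ if $\lambda<2$, and to $(\lambda-1)/2$ if $2\le\lambda<\infty$. In the latter case the loss of PSK is therefore $o(\rho^2)$. These results leave open whether the loss is zero at any positive SNR. Exact optimality of a constant amplitude is known for memoryless Gaussian channels \cite{SB,DAPS}, and the optimal distributions within the class of PSK inputs are known for stationary fading \cite{DAMM}. We know of no earlier identification of a capacity-achieving input for the present channel when the fading has memory.

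This paper shows that the loss is often exactly zero. Write $R(\rho)$ for the information rate of {\it uniform PSK}, whose phases are independent and uniform on $[0,2\pi)$. There are three results. First,
\[
\begin{array}{lcl}
2<\lambda\le\infty &\Longrightarrow& C(\rho)=R(\rho)\ \text{ for all sufficiently small }\rho>0,\\[2pt]
\lambda\le2 &\Longrightarrow& C(\rho)>R(\rho)\ \text{ for every }\rho>0,
\end{array}
\]
with no regularity assumption on $S$. Second, there is a universal constant $\rho^\ast\ge1/2$ such that, at a fixed SNR and for sufficiently slow fading, uniform PSK is optimal if $\rho<\rho^\ast$ and suboptimal if $\rho>\rho^\ast$. Third, for $2<\lambda<\infty$ and fading autocorrelation $r_k$,
\[
C(\rho)=\log(1+\rho)-\frac1{2\pi}\int_{-\pi}^{\pi}\log\left(1+\rho S(e^{j\Omega})\right)d\Omega-\frac{\rho^4}{2}\sum_{k\ge1}|r_k|^4+o(\rho^4),
\]
and $M$-ary PSK comes within $O(\rho^{2M})$ of capacity.

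In the case studies the SNR ranges are explicit. For Gauss-Markov fading with innovation rate $\epsilon$, uniform PSK is optimal whenever $\rho\le(1-\sqrt{3\epsilon})/2$. Clarke's model has $\lambda=\infty$, so the discrete-time expansions of \cite{ZL,LW,SWHL} do not apply to it, but our first two results do.

Section \ref{sec:model} sets up the model and an optimality criterion. Section \ref{sec:main} proves the dichotomy, Section \ref{sec:slow} treats slow fading, and Section \ref{sec:value} evaluates the capacity. Section \ref{sec:conclusion} lists what remains open. Bold letters denote random variables, $\E$ denotes expectation, $\|\cdot\|_m$ is the $L^m$ norm of a random variable, and logarithms are natural. We abbreviate $(1/2\pi)\int_{-\pi}^\pi f\,d\Omega$ to $\langle f\rangle$.

\section{Channel Model, Duality Bound, and Side Information}
\label{sec:model}

The channel is
\begin{equation}
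\label{eq:channel}
\bx_k=\sqrt\rho\,\bh_k\bs_k+\bz_k,\qquad |\bs_k|\le1 .
\end{equation}
The noise is i.i.d.\ $\CN(0,1)$. The fading is a stationary zero-mean circular complex Gaussian process with spectral density $S$, $\langle S\rangle=1$, and autocorrelation $r_k=\E\,\bh_k\overline{\bh}_0$. Input, fading and noise are independent. For a block of length $n$ we write $\bs,\bx,\bh,\bz$ for the corresponding vectors and $K$ for the covariance matrix of $\bh$. The capacity is $C(\rho)=\lim_n n^{-1}\sup I(\bs;\bx)$; see \cite{SH} for its operational meaning. The limit of $n^{-1}I(\bs;\bx)$ is denoted by $R(\rho)$ for uniform PSK and by $R_M(\rho)$ for i.i.d.\ equiprobable $M$-ary PSK. All three limits exist by superadditivity.

Define
\[
\lambda=\langle S^2\rangle=\sum_{k=-\infty}^\infty|r_k|^2,\qquad
g(\rho)=\langle\log(1+\rho S)\rangle,\qquad
\Lambda(\rho)=\frac{2\,(\rho-g(\rho))}{\rho^2},
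\]
and $v(t)=1-g'(t)=t\langle S^2/(1+tS)\rangle$. The ratio $v(t)/t$ is non-increasing and tends to $\lambda$ as $t\to0$, and $\Lambda(\rho)$ is its average against the density $2t/\rho^2$ on $[0,\rho]$. Hence $\Lambda$ is non-increasing, and
\begin{equation}
\label{eq:Lambda}
\lim_{\rho\to0}\Lambda(\rho)=\lambda,\qquad v(\gamma)\le\gamma\,\Lambda(\rho)\quad\text{for }\gamma\ge\rho .
\end{equation}

We collect some standard facts. By the Szeg\H{o}--Kolmogorov formula \cite{GS}, $n^{-1}\log\det(\Id+\rho K)$ tends to $g(\rho)=\log(1+\rho\sigma_\infty^2)$, where $\sigma_\infty^2$ is the mean-square error in predicting $\bh_0$ from $\{\sqrt\rho\,\bh_k+\bz_k:k<0\}$. For $p\in[0,1]^n$ and $P=\mathrm{diag}(p)$, we have (cf.\ \cite{SH})
\begin{equation}
\label{eq:logdet}
\log\det(\Id+\rho PK)\ge\sum_k\log(1+\rho p_k\sigma_\infty^2)\ge g(\rho)\sum_kp_k .
\end{equation}
The first step is the chain rule, since predicting from fewer or weaker observations gives an error of at least $\sigma_\infty^2$. The second step is concavity.

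Let $T_n$ be the $n\times n$ Toeplitz matrix with symbol $1/(1+\rho S)$. Then
\begin{equation}
\label{eq:toeplitz}
(\Id+\rho K)^{-1}\preceq T_n,\qquad n^{-1}\log\det T_n\to-g(\rho).
\end{equation}
The limit is again Szeg\H{o}'s theorem. For the inequality, identify vectors with trigonometric polynomials and note that
\[
a^\dag(\Id+\rho K)^{-1}a=\max_{y\in\mathbb C^n}\left\langle2\re(\bar ay)-(1+\rho S)|y|^2\right\rangle\le\left\langle|a|^2/(1+\rho S)\right\rangle .
\]
The error covariance in estimating $\bh$ from $\sqrt\gamma\,\bh+\bz$ is $\gamma^{-1}(\Id-(\Id+\gamma K)^{-1})$. So (\ref{eq:toeplitz}), with $\gamma$ in place of $\rho$, gives
\begin{equation}
\label{eq:smoother}
\E\left|\E[\bh_k\mid\sqrt\gamma\,\bh+\bz]\right|^2\le v(\gamma).
\end{equation}

Let $\Bes_m$ be the modified Bessel functions and $A=\Bes_1/\Bes_0$. The function $A$ increases strictly from $0$ to $1$ and satisfies $A'(y)=1-A(y)/y-A^2(y)$. The product formula for $\Bes_0$ shows that
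\[
\chi(t)=\frac{d}{dt}\log\Bes_0(2\sqrt t)=\frac{A(2\sqrt t)}{\sqrt t}
\]
decreases from $\chi(0)=1$. In particular,
\begin{equation}
\label{eq:psi}
yA(2y)\le\psi(y):=\min\{y,y^2\},\qquad y\ge0 .
\end{equation}

Our converse uses the duality bound (see, {\it e.g.}, \cite{LM}), with the true output law of uniform PSK as the reference measure. For a power profile $p\in[0,1]^n$, let $\bx^p$ be the output for the input $\bs_k=\sqrt{p_k}\,e^{j\btheta_k}$ with independent uniform phases, and let $Q_p$ be its law. Thus $Q_0$ is the law of the noise and $Q_1$ is the output law of uniform PSK. The density $L_p=dQ_p/dQ_0$ depends only on the variables $u_k=|x_k|^2$. Put
\[
F(p)=\E\log L_1(\bx^p).
\]

\begin{lem}
\label{lem:dual}
If $F(1)-F(p)\le(\rho-g(\rho))\sum_k(1-p_k)$ for all $n$ and all $p\in[0,1]^n$, then $C(\rho)=R(\rho)$.
\end{lem}

\Pf Let $W_s$ be the Gaussian output law for a fixed input $s$, and put $p_k=|s_k|^2$. The output moduli have the same law under $W_s$ as under $Q_p$. Therefore
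\[
D(W_s\|Q_1)=D(W_s\|Q_0)-F(p)=\rho\sum_kp_k-\log\det(\Id+\rho PK)-F(p)=:i(p).
\]
Uniform PSK has mutual information $i(1)$, and every admissible input satisfies $I(\bs;\bx)\le\E D(W_{\bs}\|Q_1)\le\sup_pi(p)$. By (\ref{eq:logdet}) and the hypothesis, for every $p$,
\[
i(p)-i(1)\le\log\det(\Id+\rho K)-ng(\rho)=o(n).
\]
\Qed

The density $L_1$ is an $n$-fold integral over phases, so we bound it by giving the receiver side information. Let $\bxi$ be a random vector such that $(\bxi,\bh)$ is independent of $(\btheta,\bz)$. Let $Q_p^\bxi$ be the conditional law of $\bx^p$ given $\bxi$, and put $L_p^\bxi=dQ_p^\bxi/dQ_0$ and $F^\bxi(p)=\E\log L_1^\bxi(\bx^p)$, where the expectation includes $\bxi$.

\begin{lem}
\label{lem:side}
For every such $\bxi$ and every $p$,
\[
F(1)-F(p)\le F^\bxi(1)-F^\bxi(p),\qquad
\E D(Q_p^\bxi\|Q_1^\bxi)\le F^{\bh}(1)-F^{\bh}(p).
\]
\end{lem}

\Pf All divergences below are finite, since by convexity they are at most $n\rho$. We have $F^\bxi(p)=\E D(Q_p^\bxi\|Q_0)-\E D(Q_p^\bxi\|Q_1^\bxi)$ and $\E D(Q_p^\bxi\|Q_0)=D(Q_p\|Q_0)+I(\bxi;\bx^p)$. Hence
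\begin{align*}
F^\bxi(1)-F^\bxi(p)={}&\left[D(Q_1\|Q_0)-D(Q_p\|Q_0)\right]+\left[I(\bxi;\bx^1)-I(\bxi;\bx^p)\right]\\
&+\E D(Q_p^\bxi\|Q_1^\bxi).
\end{align*}
The channel $x_k\mapsto\sqrt{p_k}\,x_k+\sqrt{1-p_k}\,\bz_k'$, with fresh noise $\bz'$, preserves $Q_0$ and maps the law of $(\bxi,\bx^1)$ to that of $(\bxi,\bx^p)$. By data processing, both brackets are nonnegative. By convexity,
\[
D(Q_p\|Q_1)\le\E D(Q_p^\bxi\|Q_1^\bxi)\le\E D(Q_p^{\bh}\|Q_1^{\bh}).
\]
Comparing the identity with its version for constant side information gives the first claim. Its version for side information $\bh$ gives the second. \Qed

With perfect side information the problem becomes scalar. For $\mu,\nu\ge0$ define
\[
\ell(\mu,\nu)=\E\log\Bes_0\left(2\sqrt\nu\,|\sqrt\mu+\bz_1|\right),\qquad
\phi(\nu)=\ell(\nu,\nu)-\ell(0,\nu),\qquad
J(\rho)=\E\,\phi(\rho|\bh_1|^2).
\]
The function $J$ does not depend on $S$.

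\begin{lem}
\label{lem:coherent}
$F^{\bh}(1)-F^{\bh}(p)\le J(\rho)\sum_k(1-p_k)$, and $J(\rho)\le2\rho^2$.
\end{lem}

\Pf The variable $|\sqrt\mu+\bz_1|^2$ is Gamma distributed with shape one plus a Poisson$(\mu)$ variable. Differentiate the Poisson weights, and use $\E f(u+|\bz_2|^2)-f(u)=\E f'(u+|\bz_2|^2)$. This gives
\begin{equation}
\label{eq:ell}
\frac{\partial\ell}{\partial\mu}=\nu\,\E\,\chi\left(\nu\left(|\sqrt\mu+\bz_1|^2+|\bz_2|^2\right)\right).
\end{equation}
The argument of $\chi$ increases stochastically with $\mu$. So $\ell$ is concave in $\mu$, with slope at most $\nu$. Consequently $\ell(\nu,\nu)-\ell(p_k\nu,\nu)\le(1-p_k)\phi(\nu)$ and $\phi(\nu)\le\nu^2$. With $\bm\nu_k=\rho|\bh_k|^2$ we have $L_1^{\bh}=\prod_ke^{-\bm\nu_k}\Bes_0(2\sqrt{\bm\nu_ku_k})$, and hence $F^{\bh}(p)=\sum_k\E[\ell(p_k\bm\nu_k,\bm\nu_k)-\bm\nu_k]$. Both claims follow, since $\E|\bh_k|^4=2$. \Qed

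\section{Exact Optimality of PSK at Low SNR}
\label{sec:main}

The three lemmas already show that uniform PSK is optimal at low SNR when $\lambda>4$. The next theorem uses weaker side information to reach the true threshold.

\begin{thm}
\label{thm:main}
Consider the channel (\ref{eq:channel}) with an arbitrary spectral density.
\begin{itemize}
\item[(a)] If $2<\lambda\le\infty$, there is $\rho_0>0$ such that $C(\rho)=R(\rho)$ for $0<\rho\le\rho_0$.
\item[(b)] If $\lambda\le2$, then $C(\rho)>R(\rho)$ for every $\rho>0$.
\end{itemize}
Moreover, there is an absolute constant $c$ such that, for every spectral density and every $\rho>0$,
\begin{align}
\Lambda(\rho)\ge\min\left\{4,\ \frac2{1+\rho}+c\rho^{6/5}\right\}&\quad\Longrightarrow\quad C(\rho)=R(\rho),\label{eq:suff}\\
\Lambda(\rho)<\frac2{1+\rho}-\lambda\rho^2&\quad\Longrightarrow\quad C(\rho)>R(\rho).\label{eq:nec}
\end{align}
\end{thm}

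\Pf Steps 1--5 prove (\ref{eq:suff}), which implies (a) by (\ref{eq:Lambda}). Steps 6 and 7 prove (b) and (\ref{eq:nec}).

\medskip\noindent{\it Step 1: Choice of side information.}
If $\Lambda(\rho)\ge4$, then $\rho-g(\rho)\ge2\rho^2$, and Lemmas \ref{lem:dual}--\ref{lem:coherent} with $\bxi=\bh$ give $C(\rho)=R(\rho)$. We will take $c\ge4$, so we may assume that $\Lambda(\rho)<4$ and $\rho<1$. Put
\[
\kappa=\rho^{3/5}\ge\rho,\qquad\bxi=\sqrt\kappa\,\bh+\bz',
\]
with fresh noise $\bz'$. By Lemmas \ref{lem:dual} and \ref{lem:side}, it suffices to show that
\begin{equation}
\label{eq:goal}
F^\bxi(1)-F^\bxi(p)\le\left(\frac{\rho^2}{1+\rho}+O(\rho^{16/5})\right)\sum_k(1-p_k).
\end{equation}
In Steps 1--5, the constants implied by $O(\cdot)$ are independent of $S$, $\rho$, $n$, $k$ and $p$. Only finitely many moment orders $m$ will be used.

\medskip\noindent{\it Step 2: The logarithmic derivative of $L_p^\bxi$.}
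Fix $p\in(0,1]^n$ and let $\bw=\sqrt\rho\,P^{1/2}\bh+\bz$ and $\bu_k=|\bw_k|^2$. Rotating the coordinates of $\bw$ by independent uniform phases produces the conditional law $Q_p^\bxi$. Given $\bxi$, the vector $\bw$ is Gaussian with the deterministic covariance
\[
\Gamma=\Id+\rho P^{1/2}K(\Id+\kappa K)^{-1}P^{1/2},\qquad \Id\preceq\Gamma\preceq(1+\rho/\kappa)\Id .
\]
Its conditional density with respect to $Q_0$ is proportional to $\exp(w^\dag Bw+2\re\,b^\dag w)$, where $B=\Id-\Gamma^{-1}$ and $b$ is linear in $\bxi$. The terms of the exponent that involve $w_k$ are
\[
B_{kk}|w_k|^2+2\re\left(\bar w_k\eta_k(w)\right),\qquad\eta_k(w)=b_k+\sum_{i\ne k}B_{ki}w_i .
\]
Now $L_p^\bxi$ is the average of this density over all phases. Averaging over the $k$th phase first produces the factor $e^{B_{kk}u_k}\Bes_0(2\sqrt{u_k}|\eta_k|)$. Therefore $a_k^p:=\partial\log L_p^\bxi/\partial u_k$ satisfies
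\begin{equation}
\label{eq:score}
\bu_ka_k^p=B_{kk}\bu_k+\E\left[\sqrt{\bu_k}\,|\eta_k(\bw)|\,A\left(2\sqrt{\bu_k}\,|\eta_k(\bw)|\right)\,\middle|\,\bu,\bxi\right].
\end{equation}

Given $\bxi$ and $(\bw_i)_{i\ne k}$, the variable $\bw_k$ is $\CN(\bmu_k,\sigma_k^2)$, and the form of the exponent shows that
\begin{equation}
\label{eq:conditional}
B_{kk}=1-\sigma_k^{-2},\qquad\eta_k(\bw)=\bmu_k/\sigma_k^2,\qquad 1\le\sigma_k^2=1+\rho p_k-\E|\bmu_k|^2 .
\end{equation}
Here $\bmu_k=\sqrt{\rho p_k}\,\E[\bh_k\mid\bxi,(\bw_i)_{i\ne k}]$ is a centered Gaussian variable. The conditioning variables are a degraded version of an observation of $\bh$ at SNR $\kappa+\rho$. So (\ref{eq:smoother}) and (\ref{eq:Lambda}) give
\begin{equation}
\label{eq:mu}
\E|\bmu_k|^2\le\rho p_k\,v(\kappa+\rho)\le8\rho p_k\kappa .
\end{equation}
Put $\bV_k=\E[\,|\bmu_k|^2\mid\bu,\bxi]/(\rho p_k)$, which is a function of $(\bu,\bxi)$. From (\ref{eq:psi}) and (\ref{eq:score})--(\ref{eq:mu}),
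\begin{equation}
\label{eq:matched}
0\le a_k^p\le\rho p_k(1+\bV_k),\qquad\|\bV_k\|_m=O(\kappa).
\end{equation}

\medskip\noindent{\it Step 3: The derivative of $F^\bxi$.}
Write $\bx_k^p=\by_k+\bz_k$ with $\by_k=\sqrt{\rho p_k}\,\bh_ke^{j\btheta_k}$. Then $p_k\,\partial|\bx^p_k|^2/\partial p_k=\re(\overline{\bx}{}_k^p\by_k)$. Differentiating $L_p^\bxi(x)=\E[\exp(2\re\,x^\dag\by-\by^\dag\by)\mid\bxi]$ with respect to $\bar x_k$ gives the classical identity $\E[\by_k\mid\bx^p,\bxi]=\bx_k^pa_k^p$. Hence
\[
p_k\frac{\partial}{\partial p_k}\E f(\bu,\bxi)=\E\left[\bu_k\,a_k^p\,\frac{\partial f}{\partial u_k}\right]
\]
whenever $f$ and its gradient in $u$ grow at most polynomially. By (\ref{eq:score}), this applies to $f=\log L_1^\bxi$. Applying it also to $f=u_k$, we get
\begin{equation}
\label{eq:derivative}
p_k\frac{\partial F^\bxi}{\partial p_k}=\E[\bu_ka_k^pa_k^1],\qquad\E[\bu_ka_k^p]=\rho p_k .
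\end{equation}

From here through Step 5, the symbols $\Gamma,B,\eta_k,\bmu_k,\sigma_k^2$ refer to the {\it full-power} profile, and $G^\bxi$ denotes the conditional Gaussian law of $\bw$ for that profile. The pair $(\bu,\bxi)$ and the variables $\bV_k$ still refer to $p$. Define $\tilde\bw$ by $|\tilde\bw_k|^2=\bu_k$, with phases drawn from their conditional law under $G^\bxi$ given these moduli. Evaluate $a_k^1$ in (\ref{eq:derivative}) by the full-power case of (\ref{eq:score}), and use (\ref{eq:psi}) and (\ref{eq:matched}). The result is
\begin{equation}
\label{eq:slope}
\frac1\rho\,\frac{\partial F^\bxi}{\partial p_k}\le B_{kk}+\E\left[(1+\bV_k)\,\psi\left(\sqrt{\bu_k}\,|\eta_k(\tilde\bw)|\right)\right].
\end{equation}

\medskip\noindent{\it Step 4: Coupling with a Gaussian vector.}
The vector $\tilde\bw$ need not be Gaussian, but by construction its conditional law has divergence exactly $D(Q_p^\bxi\|Q_1^\bxi)$ from $G^\bxi$. Talagrand's inequality \cite{Tal} states that a law with divergence $D$ from the standard real Gaussian law can be coupled to it with mean-square distance at most $2D$. After an affine change of variables, the bound for $G^\bxi$ is $\|\Gamma\|D\le2D$.

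Choose such couplings measurably in $\bxi$ \cite[Cor.~5.22]{Vil}. We obtain a vector $\bw'$ with conditional law $G^\bxi$. Put
\[
\bdelta_k=|\tilde\bw_k-\bw_k'|,\qquad\bd_k=|\eta_k(\tilde\bw)-\eta_k(\bw')|,\qquad\be_k=|\eta_k(\bw')| .
\]
Both $B$ and its diagonal part lie between $0$ and $(\rho/\kappa)\Id$, so their difference has operator norm at most $\rho/\kappa$. Together with Lemmas \ref{lem:side} and \ref{lem:coherent}, this yields
\begin{equation}
\label{eq:transport}
\sum_k\|\bdelta_k\|_2^2\le4\rho^2\sum_k(1-p_k),\qquad
\sum_k\|\bd_k\|_2^2\le\frac{4\rho^4}{\kappa^2}\sum_k(1-p_k).
\end{equation}
Also $\|\be_k\|_m=O(\sqrt{\rho\kappa})$ by (\ref{eq:conditional}) and (\ref{eq:mu}). The variables $\bu_k$ and $|\bw_k'|^2$ are exponential with mean at most $2$.

\medskip\noindent{\it Step 5: Proof of (\ref{eq:goal}).}
For $y,y'\ge0$ we have $\psi(y+y')\le y^2+2yy'+(y')^{5/3}$. To see this, use $\psi(t)\le t^2$ if $y'\le1$, and $\psi(t)\le t$ otherwise. Since $\psi$ is increasing and $|\eta_k(\tilde\bw)|\le\be_k+\bd_k$, H\"older's inequality bounds the expectation in (\ref{eq:slope}) by
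\[
\E[\bu_k\be_k^2]+O\left(\rho\kappa^2+\sqrt{\rho\kappa}\,\|\bd_k\|_2+\|\bd_k\|_2^{5/3}\right).
\]
Next, $\bu_k\le|\bw_k'|^2+(\sqrt{\bu_k}+|\bw_k'|)\bdelta_k$, so
\[
\E[\bu_k\be_k^2]\le\E[|\bw_k'|^2\be_k^2]+O(\rho\kappa\|\bdelta_k\|_2).
\]
The remaining term is a Gaussian moment. With $\omega=\E|\bmu_k|^2\le\min\{\rho,8\rho\kappa\}$, (\ref{eq:conditional}) gives
\begin{align*}
B_{kk}+\E[|\bw_k'|^2\be_k^2]&=1-\frac{1-\omega}{\sigma_k^2}+\frac{2\omega^2}{\sigma_k^4}\\
&=\frac{\rho}{1+\rho}+\frac{\rho\omega}{(1+\rho)\sigma_k^2}+\frac{2\omega^2}{\sigma_k^4}
=\frac\rho{1+\rho}+O(\rho^2\kappa).
\end{align*}
Altogether,
\begin{equation}
\label{eq:slope2}
\frac1\rho\,\frac{\partial F^\bxi}{\partial p_k}\le\frac\rho{1+\rho}+O\left(\rho\kappa^2+\rho\kappa\|\bdelta_k\|_2+\sqrt{\rho\kappa}\,\|\bd_k\|_2+\|\bd_k\|_2^{5/3}\right).
\end{equation}

Now fix a nonzero $q\in[0,1]^n$ and apply this at $p=1-tq$, $0<t<1$. Average (\ref{eq:slope2}) over $k$ with weights $q_k/\sum_iq_i$. By (\ref{eq:transport}), the averages of $\|\bdelta_k\|_2^2$ and $\|\bd_k\|_2^2$ are at most $4\rho^2$ and $4\rho^4/\kappa^2$. By Jensen's inequality, the averaged error term is
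\[
O\left(\rho\kappa^2+\rho^2\kappa+\rho^{5/2}\kappa^{-1/2}+(\rho^2/\kappa)^{5/3}\right)=O(\rho^{11/5}).
\]
The function $F^\bxi$ is continuous on $[0,1]^n$ by dominated convergence. Integrating over $t$ therefore proves (\ref{eq:goal}) at $p=1-q$, and with it (\ref{eq:suff}).

\medskip\noindent{\it Step 6: A criterion for suboptimality.}
We now drop the assumptions of Step 1. We claim that $C(\rho)>R(\rho)$ if, for some $t>0$,
\begin{equation}
\label{eq:criterion}
\Theta(t):=\log(1+t)-t+g\left(\frac{t\rho}{1+t}\right)+g(\rho)-\log(1+\rho)>0 .
\end{equation}
We use on-off blocks as in \cite{LW,SWHL}, but with rare silences. Split $n$ symbols into blocks of length $N$. Each block is silent with probability $\alpha$, independently, and carries uniform PSK otherwise. If $\bb$ is the on-off pattern, then $I(\bs;\bx)=I(\bb;\bx)+I(\bs;\bx\mid\bb)$. Since the entries of $\bb$ are independent,
\[
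I(\bb;\bx)\ge\frac nN\,\alpha\,D\left(Q_0\,\|\,(1-\alpha)Q_1+\alpha Q_0\right),
\]
where $Q_0$ and $Q_1$ are now laws on $\mathbb C^N$.

For a set $\mathcal A$ of positions, let $I_{\mathcal A}$ be the mutual information of uniform PSK on $\mathcal A$. With $\Sigma=\Id+\rho K$ and $\ent$ denoting differential entropy, $I_{\mathcal A}=\ent(\bx^1_{\mathcal A})-\log\det(\pi e\Sigma_{\mathcal A})$. Suppose that $\mathcal A^c$ consists of $l$ blocks. Each output has entropy at most $\log\pi e(1+\rho)$, and $\det\Sigma_{\mathcal A}/\det\Sigma=\det(\Sigma^{-1})_{\mathcal A^c}$. Fischer's inequality and (\ref{eq:toeplitz}) therefore give
\[
I_{\{1,\ldots,n\}}-I_{\mathcal A}\le l\left(N\log(1+\rho)+\log\det T_N\right).
\]
Averaging over $\bb$ and letting $n\to\infty$, we find
\begin{equation}
\label{eq:gain}
C(\rho)\ge R(\rho)+\frac\alpha N\left[D\left(Q_0\,\|\,(1-\alpha)Q_1+\alpha Q_0\right)-N\log(1+\rho)-\log\det T_N\right].
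\end{equation}
As $\alpha\to0$, the lower limit of this divergence is at least $D(Q_0\|Q_1)$, by lower semicontinuity. The variational formula for divergence, with test function $-t\,x^\dag x$, and then (\ref{eq:logdet}) give, in dimension $N$,
\[
D(Q_0\|Q_1)\ge-Nt+\log\det\left(\Id+t(\Id+\rho K)\right)\ge N\left[\log(1+t)-t+g\left(\frac{t\rho}{1+t}\right)\right].
\]
By (\ref{eq:toeplitz}) and (\ref{eq:criterion}), the bracket in (\ref{eq:gain}) is positive if we take $N$ large and then $\alpha$ small. This proves the claim.

\medskip\noindent{\it Step 7: Proof of (b) and (\ref{eq:nec}).}
Take $t=\rho/(1+\rho)\in(0,1)$. Suppose first that $\lambda\le2$. The function $y\mapsto y^{-1}\log(1+\gamma y)$ is convex and decreasing. Jensen's inequality for the probability measure $S\,d\Omega/2\pi$ thus gives
\[
g(\gamma)\ge\lambda^{-1}\log(1+\lambda\gamma)\ge\tfrac12\log(1+2\gamma)\qquad\text{for all }\gamma>0 .
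\]
Since $1+2\rho=(1+\rho)(1+t)$ and $1+t+2t\rho=(1+\rho)(1+t^2)$, it follows that
\[
\Theta(t)\ge\log(1+t)+\tfrac12\log(1+t^2)-t .
\]
The right side vanishes at $t=0$, and its derivative $t/(1+t^2)-t/(1+t)$ is positive on $(0,1)$. This proves (b).

For (\ref{eq:nec}) we may assume $\lambda<\infty$. Put $\gamma=t\rho/(1+t)\le\rho^2$. Then $(1+t)(1+\gamma)=1+\rho$ and $g(\gamma)\ge\gamma-\lambda\gamma^2/2\ge\log(1+\gamma)-\lambda\rho^4/2$. Hence
\[
\Theta(t)\ge g(\rho)-\frac\rho{1+\rho}-\frac{\lambda\rho^4}2=\frac{\rho^2}2\left(\frac2{1+\rho}-\lambda\rho^2-\Lambda(\rho)\right),
\]
which is positive under the hypothesis of (\ref{eq:nec}). \Qed

\subsection{Comparison with Earlier Bounds}

By \cite{LW,SWHL}, PSK is optimal to second order when $2\le\lambda<\infty$. Theorem \ref{thm:main} replaces this by equality when $\lambda>2$. It also shows that the endpoint behaves differently: at $\lambda=2$, PSK is optimal to second order and yet is never optimal.

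The upper bound of \cite{SWHL} can be written as $C(\rho)\le\max_{0\le a\le1}\{\log(1+a\rho)-ag(\rho)\}$, where $a$ is a duty cycle. The maximum is at $a=1$ precisely when $g(\rho)\le\rho/(1+\rho)$, that is, when $\Lambda(\rho)\ge2/(1+\rho)$. That bound is generally not attained, so it does not identify the optimal input. However, (\ref{eq:suff}) and (\ref{eq:nec}) show that it predicts the transition accurately. For bounded $\lambda$, the true transition occurs at
\begin{equation}
\label{eq:transition}
g(\rho)=\frac\rho{1+\rho}+O(\rho^{16/5}).
\end{equation}

\subsection{Case Study: Gauss-Markov Fading}

Let $r_k=(1-\epsilon)^{|k|/2}$ with $0<\epsilon\le1$. Then $\lambda=2/\epsilon-1$, so uniform PSK is optimal at low SNR if $\epsilon<2/3$, and is never optimal if $\epsilon\ge2/3$. The prediction error is the positive solution of
\begin{equation}
\label{eq:riccati}
\rho\sigma_\infty^4+\epsilon(1-\rho)\sigma_\infty^2=\epsilon .
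\end{equation}
Since $g(\rho)\le\rho\sigma_\infty^2$, we have $\Lambda(\rho)\ge4$ as soon as $\sigma_\infty^2\le1-2\rho$. By (\ref{eq:riccati}), this holds if $1-2\rho\ge\sqrt{3\epsilon}$. Thus
\[
C(\rho)=R(\rho)\qquad\text{for }0<\rho\le\tfrac12\left(1-\sqrt{3\epsilon}\right).
\]
For all the practical values $\epsilon\le1.8\times10^{-2}$ quoted in \cite{ZL}, this covers every $\rho\le0.38$, or about $-4.2$~dB.

Near the critical rate, (\ref{eq:transition}) reads $\sigma_\infty^2=1-\rho/2+\rho^2/6+O(\rho^{11/5})$. Substituting into (\ref{eq:riccati}) places the transition at $\epsilon=2/3-(10/27)\rho+O(\rho^{6/5})$.

\section{The Sharp SNR Threshold for Slow Fading}
\label{sec:slow}

The quantity $g(\rho)$ is the rate at which a receiver that knows a full-power input learns about the fading. It tends to zero as the fading slows down. In this limit the SNR range of optimality can be found exactly.

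\begin{thm}
\label{thm:slow}
The equation $J(\rho)=\rho$ has a unique positive solution $\rho^\ast$, and $\rho^\ast\ge1/2$.
\begin{itemize}
\item[(a)] If $0<\rho<\rho^\ast$, then $\rho-J(\rho)>0$, and $C(\rho)=R(\rho)$ for every spectral density with $g(\rho)\le\rho-J(\rho)$.
\item[(b)] If $\rho>\rho^\ast$, there is $g_0>0$, depending only on $\rho$, such that $C(\rho)>R(\rho)$ for every spectral density with $g(\rho)<g_0$.
\end{itemize}
\end{thm}

\Pf By (\ref{eq:ell}),
\[
\frac{\phi(\nu)}\nu=\int_0^1\E\,\frac{A(2\nu|\by_t|)}{|\by_t|}\,dt,\qquad
\by_t=(\sqrt t,0)+\nu^{-1/2}(\bz_1,\bz_2)\in\mathbb C^2,
\]
where $|\cdot|$ is the Euclidean norm. The Laplacian in $\mathbb R^4$ of the smooth bounded radial function $A(r)/r$ is $(A'+A/r)'/r=-2AA'/r\le0$. Hence the expectation cannot decrease when the noise variance $1/\nu$ decreases. Since $A$ is also strictly increasing, $\phi(\nu)/\nu$ is strictly increasing. By Fatou's lemma its limit at infinity is at least $\int_0^1t^{-1/2}dt=2$.

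It follows that $J(\rho)/\rho$ is continuous and strictly increasing, with limit at least $2$. It is at most $2\rho$ by Lemma \ref{lem:coherent}. This proves the assertions about $\rho^\ast$, and (a) follows from Lemmas \ref{lem:dual}--\ref{lem:coherent}.

For (b), let each input symbol independently be zero with probability $\alpha$ and uniform on the unit circle otherwise. Put $\Psi_\alpha=I(\bs_1;\bx_1\mid\bh_1)$. For block length one,
\begin{gather*}
\Psi_0=\rho-\E D(Q_1^{\bh}\|Q_0),\qquad J(\rho)=\E D(Q_1^{\bh}\|Q_0)+\E D(Q_0\|Q_1^{\bh}),\\
\Psi_\alpha\ge(1-\alpha)\Psi_0+\alpha\,\E D\left(Q_0\,\|\,(1-\alpha)Q_1^{\bh}+\alpha Q_0\right).
\end{gather*}
So $\liminf_{\alpha\to0}(\Psi_\alpha-\Psi_0)/\alpha\ge J(\rho)-\rho>0$, and we can fix $\alpha$ with $g_0:=\Psi_\alpha-\Psi_0>0$. Revealing the fading gives $R(\rho)\le\Psi_0$. On the other hand,
\[
I(\bs;\bx)\ge I(\bs;\bx\mid\bh)-I(\bh;\bx\mid\bs)\ge n\Psi_\alpha-\log\det(\Id+\rho K).
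\]
Hence $C(\rho)-R(\rho)\ge g_0-g(\rho)$. \Qed

\subsection{Case Study: Clarke's Fading}

The sampled Clarke spectrum is $S=2/\sqrt{\Omega_m^2-\Omega^2}$ for $|\Omega|<\Omega_m\le\pi$, and zero elsewhere. Here $\lambda=\infty$, so uniform PSK is optimal at low SNR for every Doppler frequency $\Omega_m$.

More generally, if $S$ is supported on a fraction $f$ of the band, Jensen's inequality gives $g(\rho)\le f\log(1+\rho/f)$. This tends to zero with $f$, so Theorem \ref{thm:slow} applies. For $f\le0.01$ we get $g(0.45)<0.039$ and hence $\Lambda(0.45)>4$. Uniform PSK then achieves capacity for all $\rho\le0.45$, whatever the shape of the spectrum.

\section{Evaluating the Capacity}
\label{sec:value}

It remains to evaluate $R(\rho)$ and to compare it with the rates of finite constellations. Let $\by_k=(\sqrt\rho\,\bh_k+\bz_k)/\sqrt{1+\rho}$. For PSK inputs the output can be represented as $\bx_k=\sqrt{1+\rho}\,\bs_k\by_k$. For uniform PSK its phases are i.i.d.\ uniform and independent of its moduli. Computing the entropy rate of the output gives
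\begin{equation}
\label{eq:rate}
R(\rho)=\log(1+\rho)-g(\rho)-\Delta(\rho),\qquad\Delta(\rho)=I\left(|\by_0|\,;\,|\by_{-1}|,|\by_{-2}|,\ldots\right).
\end{equation}
The term $\Delta$ appears because the outputs are marginally but not jointly Gaussian, a point made in \cite{ISA}. Whenever uniform PSK is optimal, (\ref{eq:rate}) is the capacity.

\begin{thm}
\label{thm:value}
Let $\beta=1-e^{g(\rho)}/(1+\rho)$. For every spectral density, $0\le\Delta(\rho)\le-\log(1-\beta^2)$. If $2<\lambda<\infty$ and $M\ge2$ is fixed, then, as $\rho\to0$,
\begin{align}
C(\rho)&=\log(1+\rho)-g(\rho)-\frac{\rho^4}2\sum_{k\ge1}|r_k|^4+o(\rho^4),\label{eq:fourth}\\
C(\rho)-R_M(\rho)&=O(\rho^{2M}).\label{eq:mpsk}
\end{align}
\end{thm}

\Pf The predictor of $\by_0$ from its past has variance $\beta$. If $\beta=0$, then $\Delta=0$. Otherwise write the predictor as $\sqrt\beta\,\bzeta$ with $\bzeta\sim\CN(0,1)$, and let $\mathcal F$ be the $\sigma$-field of the past moduli. The Hille--Hardy formula \cite[Thm.~5.1]{Sz} states that the joint density of $|\by_0|^2$ and $|\bzeta|^2$, relative to the product of the marginals, is $\sum_{l\ge0}\beta^l\mathcal L_l(|\by_0|^2)\mathcal L_l(|\bzeta|^2)$. Here the $\mathcal L_l$ are the orthonormal Laguerre polynomials, with $\mathcal L_1(u)=1-u$. The corresponding density for $|\by_0|$ and the past moduli is therefore
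\[
\mathbf f=\sum_{l\ge0}\beta^l\,\mathcal L_l(|\by_0|^2)\,\E\left[\mathcal L_l(|\bzeta|^2)\mid\mathcal F\right].
\]
With $\E_\otimes$ denoting expectation under the product law,
\[
\Delta=\E_\otimes\,\mathbf f\log\mathbf f\le\log\E_\otimes\,\mathbf f^2\le-\log(1-\beta^2).
\]

Now assume $2<\lambda<\infty$. By Theorem \ref{thm:main}, we may replace $C$ by $R$ in (\ref{eq:fourth}) and (\ref{eq:mpsk}). Given any collection of the other $\by_i$, the variable $\by_k$ is $\CN(\bmu,1-\omega)$ with $\omega=\E|\bmu|^2\le\lambda\rho^2$. The last bound holds because the covariance of the $\by_i$ is at least $\Id/(1+\rho)$. If $|\by_k|$ is given as well, the phase of $\by_k$ has a density proportional to $\exp(2\bt\cos(\vartheta-\arg\bmu))$, where $\bt=|\bmu||\by_k|/(1-\omega)$. Its $m$th Fourier coefficient has modulus
\begin{equation}
\label{eq:fourier}
\Bes_m(2\bt)/\Bes_0(2\bt)\le\bt^m/m! .
\end{equation}
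For small $\rho$, the variable $\bt$ is at most $O(\rho)$ times a sum of two unit exponential variables, uniformly in $k$ and in the collection.

We first prove (\ref{eq:mpsk}). Uniform and $M$-ary PSK have the same $\ent(\bx\mid\bs)$ and the same law of output moduli. By the chain rule and further conditioning, the difference of their mutual informations lies between $0$ and
\[
\sum_{k=1}^n\left[\log2\pi-\ent\left(\arg(\bs_k\by_k)\,\middle|\,|\by_k|,(\by_i)_{i\ne k}\right)\right],
\]
where $\bs_k$ is the $M$-ary input. Multiplication by $\bs_k$ removes all Fourier coefficients whose index is not a multiple of $M$. Bound the divergence from the uniform law by the $\chi^2$ divergence, and use Parseval's identity and (\ref{eq:fourier}). Each summand is then at most
\[
2\,\E\sum_{m\ge M}\frac{\bt^{2m}}{(m!)^2}\le2\,\E\left[\bt^{2M}e^{2\bt}\right]=O(\rho^{2M}).
\]

For (\ref{eq:fourth}), put $\bV=\E[1-|\bzeta|^2\mid\mathcal F]$. Under the product law, $(\mathbf f-1)/\beta$ differs by $O(\beta)$ in $L^2$ from $(1-|\by_0|^2)\bV$, which is bounded in $L^4$. So $(\mathbf f-1)^2/\beta^2$ is uniformly integrable along any sequence $\rho\to0$. The function $f\log f-f+1$ lies between $0$ and $(f-1)^2$, and is asymptotic to $(f-1)^2/2$ as $f\to1$. Therefore
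\begin{equation}
\label{eq:DeltaV}
\Delta=\tfrac12\beta^2\left(\E\bV^2+o(1)\right).
\end{equation}

Let $\lambda_+=\sum_{k\ge1}|r_k|^2=(\lambda-1)/2$ and $c_k=r_k/\sqrt{\lambda_+}$. By (\ref{eq:Lambda}), $\beta=\lambda_+\rho^2+o(\rho^2)$. Hence
\[
\E\,\bzeta\overline{\by}_{-k}=\frac{\rho r_k}{(1+\rho)\sqrt\beta}\to c_k .
\]
For $\bzeta_N=\sum_{k=1}^Nc_k\by_{-k}$ it follows that $\E|\bzeta-\bzeta_N|^2\to\sum_{k>N}|c_k|^2$. These variables are Gaussian, so $|\bzeta|^2-|\bzeta_N|^2$ tends to zero in $L^2$ when first $\rho\to0$ and then $N\to\infty$.

For $k\ne i$, condition on $|\by_{-k}|$ and on all the other past variables. Then (\ref{eq:fourier}) with $m=1$ shows that $\E[\by_{-k}\overline{\by}_{-i}\mid\mathcal F]\to0$ in $L^2$. So, in the same iterated limit,
\[
\Big\|\bV-\sum_{k=1}^N|c_k|^2\left(1-|\by_{-k}|^2\right)\Big\|_2\to0 .
\]
The variables $1-|\by_{-k}|^2$ have unit variance and are asymptotically uncorrelated. Thus $\E\bV^2\to\sum_{k\ge1}|c_k|^4$, and (\ref{eq:rate}) and (\ref{eq:DeltaV}) give (\ref{eq:fourth}). \Qed

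For quadrature PSK and $2<\lambda<\infty$, the gap to capacity is thus $O(\rho^8)$. The corresponding bounds are $\rho^2/2+o(\rho^2)$ in \cite{ZL} and $o(\rho^2)$ in \cite{SWHL}.

\section{Concluding Remarks}
\label{sec:conclusion}

Under a peak constraint, amplitude modulation gains nothing at low SNR once the fading has enough memory, and the precise condition is $\lambda>2$. The proof rests on Lemma \ref{lem:side}: side information can only increase the quantity that the duality bound must control. Perfect side information gives the sharp threshold for slow fading. A faint noisy copy of the fading, combined with a transportation inequality, gives the sharp threshold at low SNR. The use of such a copy to bound a conditional covariance is familiar from stochastic localization \cite{Eld}.

Several questions are not settled here. We have not identified an optimal input when $\lambda\le2$, or when an average-power constraint is also active. For a fixed spectrum with $\lambda>2$, we have not shown that the full set of SNRs at which uniform PSK is optimal is an interval. Finally, the constant $c$ in (\ref{eq:suff}) has not been computed, and the exponent $6/5$ may not be the best possible.

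\end{document}
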